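# A short proof of the sharp bound for non-prime endomorphisms of F₂

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a random endomorphism of the free group of rank two, given by two words of length at most $n$, fails to be prime with probability of order exactly $n\,3^{-n/2}$. This contains both main theorems of Thom's paper on prime endomorphisms. It also proves his conjecture that the non-prime endomorphisms have logarithmic density $3/4$. The proof uses only covering graphs and geometric series.

## 1. Introduction

Let $F=F(a,b)$, let $|w|$ be the reduced length of $w\in F$, and let $B_n$ be the ball of radius $n$. There are $4\cdot3^{\ell-1}$ elements of length $\ell\ge1$, and $|B_n|=2\cdot 3^n-1$. Write $\varphi_{u,v}$ for the endomorphism $a\mapsto u$, $b\mapsto v$.

Following Thom [T], an endomorphism $\varphi$ is *prime* if it is injective and, in every factorization $\varphi=\alpha\circ\beta$ into endomorphisms, $\alpha$ or $\beta$ is an automorphism. Put

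$$
\mathcal N_n=\{(u,v)\in B_n\times B_n:\varphi_{u,v}\text{ is not prime}\},
\qquad
\delta_{\rm np}=\limsup_{n\to\infty}\frac{\log|\mathcal N_n|}{\log |B_n\times B_n|}.
$$

### Previous results

As reported in [T], Agol suggested this counting problem and gave a heuristic argument that non-prime endomorphisms have density zero. The main results of [T] are the following.

* **Theorem A.** There are absolute constants $A,B$ with $|\mathcal N_n|/|B_n|^2\le An^B3^{-n/14}$. Hence $\delta_{\rm np}\le 27/28$.
* **Theorem B.** $\delta_{\rm np}\ge3/4$.

Thom conjectured that $\delta_{\rm np}=3/4$. I know of no other proof of these theorems and no earlier improvement of them.

### What is new

**Theorem 1.** *There are constants $C_1,C_2>0$ such that, for all $n\ge1$,*

$$
C_1\,n\,3^{-n/2}\ \le\ \frac{|\mathcal N_n|}{|B_n|^2}\ \le\ C_2\,n\,3^{-n/2}.
$$

*In particular Theorems A and B hold, and $\delta_{\rm np}=3/4$.*

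The argument for Theorem A in [T, §§2–5] has four parts:

1. a bound on the size of the rank-two overgroups of a small cancellation pair;
2. a cogrowth estimate, uniform over all proper rank-two subgroups, obtained from transfer matrices and Cauchy's estimate;
3. estimates for the probability of small cancellation;
4. a union bound with an optimized cutoff, followed by a passage from spheres to balls.

We replace these by the convergence of one series. Unless $u$ or $v$ is a proper power, the two words together cross every edge of the graph of an intermediate rank-two subgroup at least twice. This lets us sum over all edge lengths and labels at once, at the cost of a constant factor. Only finitely many unlabelled graphs remain. Thus no small cancellation, cutoff or uniform estimate is needed.

### Credit and prerequisites

The use of graphs for subgroups goes back to Stallings [S]. Counting words by means of edges that are crossed twice is an idea used by Puder [P, §4] for single words of given primitivity rank. From [T] I take the passage to intermediate subgroups, the case distinction in Step 4, and the pairs $(x^2,y)$ in the lower bound. A version of the argument in Step 1 also appears there, for long arcs and small cancellation pairs. No result of [T] or [P] is assumed.

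We use two textbook facts; see [LS, Ch. I] and [S].

* Two elements of $F$ either lie in a common cyclic subgroup or freely generate a free group of rank two. Hence an endomorphism with non-abelian image is injective, and a surjective endomorphism is an automorphism.
* The fundamental group of a connected graph is free, and that of a connected subgraph is a free factor of it. For a finite connected graph its rank is $|E|-|V|+1$, which we call the *rank* of the graph.

A path is *reduced* if it never backtracks. A *loop* is a single edge whose endpoints coincide. It contributes $2$ to the degree of its vertex.

## 2. The main estimate

Call an element of $F$ a *power* if it equals $x^k$ for some $x\in F$ and $k\ge2$. In particular $1$ is a power. Call a pair $(u,v)$ *exceptional* if $\varphi_{u,v}$ is not prime, $u$ and $v$ do not commute, and neither of them is a power.

**Proposition 2.** *Let $z=1/\sqrt5$. Then*

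$$
M:=\sum_{(u,v)\text{ exceptional}}z^{|u|+|v|}<\infty .
$$

**Proof.** Let $(u,v)$ be exceptional. Then $\varphi_{u,v}$ is injective, so $\varphi_{u,v}=\alpha\circ\beta$ with neither factor surjective. The group $K=\alpha(F)$ contains $u$ and $v$, so it is non-abelian and $\alpha$ is injective. Hence $K$ has rank two and

$$
\langle u,v\rangle\subsetneq K\subsetneq F .
$$

Let $\Gamma$ be the Schreier graph of $K$, that is, the corresponding covering of the rose with petals $a,b$. Let $o$ be its base vertex. Reading labels identifies $\pi_1(\Gamma,o)$ with $K$, and reduced paths spell reduced words. The graph $\Gamma$ is connected and $4$-regular, and it has more than one vertex because $K\ne F$. So no vertex of $\Gamma$ carries two loops.

Let $p,q$ be the reduced closed paths at $o$ that spell $u,v$, and let $X\subseteq\Gamma$ be the finite subgraph they trace. Then $\pi_1(X,o)$ is a non-abelian free factor of $K$, so it equals $K$. Thus $X$ has rank two.

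**Step 1. The paths $p$ and $q$ together cross every edge of $X$ at least twice.**

Crossings in both directions are counted. Suppose that an edge $e$ is crossed only once. By symmetry we may write $p=p_1ep_2$, where $p_1,p_2,q$ avoid $e$. The graph $Y=X-e$ is the union of these three paths. Each of them contains $o$, so $Y$ is connected. Hence $\pi_1(Y,o)$ is infinite cyclic, and $K$ is generated by $\pi_1(Y,o)$ together with $u=p_1ep_2$.

Now $v$ lies in $\pi_1(Y,o)$ and is not a power, so it generates $\pi_1(Y,o)$. This gives $K=\langle u,v\rangle$, a contradiction.

**Step 2. The graph $X$ is a subdivision of one of finitely many graphs.**

In any finite connected graph of rank two,

$$
\sum_{x\in V}(\deg x-2)=2|E|-2|V|=2. \tag{1}
$$

In $X$ the vertex $o$ has degree at least $1$. All other vertices have degree at least $2$, since $p$ and $q$ are reduced. So at most three vertices have degree $3$ or more.

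Keep these vertices, their neighbours, and $o$. This makes at most $16$ vertices. Erase every other vertex, merging the two edges that meet there. The result is a pointed connected graph $G$ such that

$$
G\text{ has rank two, at most 17 edges, and no vertex with two loops.} \tag{2}
$$

For the last property, note that a vertex with two loops in $G$ has degree $4$. Its neighbours in $X$ were therefore kept, so both loops would already be loops in $X\subseteq\Gamma$, which is impossible.

Let $\mathcal G$ be a set of representatives for the finitely many isomorphism types of pointed connected graphs satisfying (2). Fix an orientation of their edges.

**Step 3. Summing over the labels.**

Regard $p$ and $q$ as reduced paths in $G$, and let $|p|,|q|$ be their lengths in $G$. Each edge $e$ of $G$ is an arc of $X$ and spells a nontrivial reduced word $w_e$. So the pair $(u,v)$ can be recovered from the following data:

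* a graph $G\in\mathcal G$;
* two reduced closed paths $p,q$ at its base vertex, which together cross each edge $e$ some number $m_e\ge2$ of times;
* an element $w_e\in F\setminus\{1\}$ for each edge $e$.

Since $u$ and $v$ are spelled without cancellation,

$$
|u|+|v|=\sum_e m_e|w_e|,\qquad\text{while}\qquad |p|+|q|=\sum_e m_e .
$$

For $m\ge2$ we have $3z^m\le3/5$, and therefore

$$
\sum_{w\ne1}z^{m|w|}=\sum_{\ell\ge1}4\cdot3^{\ell-1}z^{m\ell}=\frac{4z^m}{1-3z^m}\le10\,z^m .
$$

Thus the exceptional pairs with given $(G,p,q)$ contribute at most $\prod_e 10z^{m_e}\le10^{17}z^{|p|+|q|}$ to $M$. It follows that

$$
M\le10^{17}\sum_{G\in\mathcal G}Z(G)^2,\qquad\text{where}\quad Z(G)=\sum_p z^{|p|}
$$

and $p$ runs over all reduced closed paths at the base vertex of $G$. As $\mathcal G$ is finite, it remains to show that each $Z(G)$ is finite.

**Step 4. Each $Z(G)$ is finite.**

Moving the base vertex along a path of length $d$ induces a bijection between reduced closed paths that changes lengths by at most $2d$. So convergence does not depend on the base vertex. Place it on a cycle, and repeatedly delete vertices of degree one, which no reduced closed path at the base vertex visits. Now all degrees are at least $2$, and (1) leaves two cases.

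*All degrees are at most $3$.* Then at most $3\cdot2^{\ell-1}$ reduced paths of length $\ell\geq 1$ start at the base vertex. Since $2z<1$, the series converges.

*One vertex has degree $4$ and all others have degree $2$.* Then the graph is a wedge of two circles. By (2) we may take their lengths to be $i\ge1$ and $j\ge2$. Move the base vertex to the wedge point. A reduced closed path is then an alternating product of nonzero powers of the two circles. The nonzero powers of the first and second circle have total weights

$$
\sigma=\frac{2z^i}{1-z^i}<2,\qquad \tau=\frac{2z^j}{1-z^j}\le\frac12 ,
$$

because $z<1/2$ and $z^2=1/5$. So $\sigma\tau<1$, and the series equals $(1+\sigma)(1+\tau)\sum_{k\ge0}(\sigma\tau)^k<\infty$. ∎

## 3. Proof of Theorem 1

Since $3^n\le|B_n|\le2\cdot3^n$, we must show that $|\mathcal N_n|$ has order $n\,3^{3n/2}$. Every $x\ne1$ has a unique expression as a reduced word $gcg^{-1}$ with $c$ cyclically reduced. For $k\ge1$, the corresponding expression for $x^k$ is $gc^kg^{-1}$, of length $2|g|+k|c|$.

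**Upper bound.** Sorting by $\ell=|c|$ and $k$, the number of powers in $B_n$ is at most

$$
1+\sum_{\ell=1}^n\sum_{k\ge2}\bigl(2\cdot3^{\ell}\bigr)\bigl(2\cdot3^{(n-k\ell)/2}\bigr)
\le 1+4n\,3^{n/2}\sum_{k\ge2}3^{-(k-2)/2}
=O(n\,3^{n/2}). \tag{3}
$$

Every pair $(u,v)\in\mathcal N_n$ is of one of three kinds.

1. One of $u,v$ is a power. By (3), there are $O(n\,3^{3n/2})$ such pairs.
2. Neither is a power, and they commute. Then $v=u^{\pm1}$, so there are at most $2|B_n|$ such pairs.
3. The pair is exceptional. It then contributes at least $z^{2n}=5^{-n}$ to $M$, so there are at most $M\,5^n$ such pairs.

Since $5<3^{3/2}$, we obtain $|\mathcal N_n|=O(n\,3^{3n/2})$.

**Lower bound.** If $x$ and $y$ have even length, then

$$
\varphi_{x^2,y}=\varphi_{x,y}\circ\varphi_{a^2,b}
$$

is not prime, because neither factor has $a$ in its image. There are at least $3^{n-1}$ elements $y\in B_n$ of even length. It remains to count the squares $x^2$.

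Let $n\ge4$ and $m=\lfloor n/2\rfloor$. Choose an even $\ell$ with $2\le\ell\le m$ and a reduced word of length $m-1$. Append one letter and split the result as $gc$ with $|c|=\ell$. We require that $gc$ be reduced, that $c$ be cyclically reduced, and that no cancellation occur between $c$ and $g^{-1}$. Each requirement excludes at most one of the four letters, so a suitable letter exists.

Then $x=gcg^{-1}$ has even length, and $x^2=gc^2g^{-1}$ has length $2m\le n$. The element $x^2$ determines $g$ and $c$, so different choices give different squares. Therefore

$$
|\mathcal N_n|\ \ge\ \lfloor m/2\rfloor\cdot3^{m-1}\cdot3^{n-1},
$$

which is at least a positive constant times $n\,3^{3n/2}$. The cases $n\le3$ only affect the constant, since $(1,1)\in\mathcal N_n$. ∎

## 4. Two complements

Neither of the following is needed for Theorem 1.

### Spheres and random walks

Thom also gives bounds for two other models, with decay $3^{-n/14}$ on spheres and $3^{-n/30}$ for simple random walks, up to polynomial factors [T, Theorem 4.4, Corollary 4.5, Theorem 5.7]. These follow as well, in stronger form.

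**Corollary 3.** *If $u,v$ are independent and uniform on the spheres of radii $r,s\ge0$, then $\varphi_{u,v}$ is non-prime with probability*

$$
O\bigl((r+1)3^{-r/2}+(s+1)3^{-s/2}\bigr).
$$

*If $u,v$ are the positions of two independent simple random walks on $F$ after $n\geq1$ steps, the probability is $O\bigl(n(\sqrt3/2)^n\bigr)$.*

**Proof.** The sphere of radius $r$ has at least $3^r$ elements. Consider the same three kinds of pairs. The first kind is covered by (3). The second has probability at most $2\cdot 3^{-s}$. The third has probability at most

$$
M(\sqrt5/3)^{r+s}\le M\,3^{-(r+s)/4}\le M\bigl(3^{-r/2}+3^{-s/2}\bigr).
$$

Conditioned on its length $R_n\le n$, the position of a simple random walk is uniform on a sphere. Away from the identity, the length goes up with probability $3/4$ and down with probability $1/4$. At the identity it goes up. So each step multiplies $\mathbb E\,3^{-R_n/2}$ by at most $\frac34\,3^{-1/2}+\frac14\,3^{1/2}=\sqrt3/2$. Averaging the first bound gives the second. ∎

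### Why we use based paths

Step 1 counts crossings by the based paths $p,q$, and it would fail for their cyclic reductions. The same point affects [T, Proposition 2.3], on which the argument for Theorem A in [T] relies.

There a pair $(u,v)$ is called *$L$-clean* if the cyclic reductions of $u^{\pm1},v^{\pm1}$ have length at least $6L$ and no word of length $L$ occurs at two different positions in these four cyclic words. The proposition asserts that every rank-two subgroup $K\supsetneq\langle u,v\rangle$ then has a core graph with fewer than $3L$ edges.

This does not hold as stated. Take $L=46$ and

$$
x=(ab)(ab^2)\cdots(ab^{22})\,a,\qquad y=(ba^{-1})(ba^{-2})\cdots(ba^{-22})\,b .
$$

Both words are cyclically reduced of length $276=6L$. A cyclic subword of length $L$ involves both generators, and their signs show which of $x^{\pm1},y^{\pm1}$ it comes from. In the case of $x$, it contains some $ab^ia$ with $0\le i\le22$, which fixes its position. The other three cases are symmetric. So $(x,y)$ is $L$-clean, and hence so is

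$$
(u,v)=\bigl(x,\ (yx)\,y\,(yx)^{-1}\bigr).
$$

The core graph of $K=\langle x,y\rangle$ is a wedge of two circles with $12L$ edges in total. Yet $\langle u,v\rangle\neq K$, because the surjection $K\to \mathrm{Sym}(3)$ given by $x\mapsto(1\,2)$, $y\mapsto(2\,3)$ sends both $u$ and $v$ to $(1\,2)$.

The statement of Theorem A is unaffected, since it follows from Theorem 1.
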